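\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{The Smoluchowski-Kramers limit with non-differentiable friction:\\
sharp regularity threshold and optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the small-mass limit of Langevin equations whose friction and noise matrices are
only H\"older continuous, with exponents $\alpha$ and $\beta\le\alpha$. The noise-induced
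drift is then a distribution. For nondegenerate noise we prove that the
Smoluchowski-Kramers approximation holds in every dimension if $\alpha+\beta>1$, with
Wasserstein error $O(m^{(\alpha+\beta-1)/2})$. Both the condition and the rate are sharp.
At $\alpha+\beta=1$ we give planar systems, with bounded coefficients and no force, whose
position diverges like $\log(1/m)$. A local version of the result allows unbounded
coefficients, as well as degenerate noise wherever the friction is $C^1$, and contains the
theorem of Hottovy, McDaniel, Volpe and Wehr. The proof uses a corrector which solves a
Poisson equation in position and velocity jointly.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a particle of mass $m$ in $\R^d$, described by the stochastic differential
equation (SDE)
\begin{equation}\label{eq:SDE}
\left\{\begin{aligned}
dx^m_t&=v^m_t\,dt, & x^m_0&=x_0,\\
m\,dv^m_t&=\big[F(x^m_t)-\gamma(x^m_t)v^m_t\big]\,dt+\sigma(x^m_t)\,dW_t,\quad & v^m_0&=v_0 .
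\end{aligned}\right.
\end{equation}
Here $F$ is a force, $\gamma$ is a $d\times d$ friction matrix, $\sigma$ is a $d\times k$
matrix and $W$ is a $k$-dimensional Wiener process. Hottovy, McDaniel, Volpe and Wehr
\cite{HMVW} identified the limit $m\to0$ for continuously differentiable coefficients.
Under uniqueness and confinement hypotheses they proved that $x^m$ converges in $L^2$,
uniformly on $[0,T]$, to the solution of
\begin{equation}\label{eq:limit}
dx_t=\big[\gamma^{-1}(x_t)F(x_t)+S(x_t)\big]\,dt+\gamma^{-1}(x_t)\sigma(x_t)\,dW_t ,
\end{equation}
where the \emph{noise-induced drift} $S$ is determined by
\begin{equation}\label{eq:S}
S_i=\partial_l\big[(\gamma^{-1})_{ij}\big]J_{jl},\qquad \gamma J+J\gamma^*=\sigma\sigma^* .
\end{equation}
Repeated indices are summed, and $^*$ is the transpose. Formula \eqref{eq:S} contains a
derivative of $\gamma$, although equation \eqref{eq:SDE} does not. We determine how much of
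that derivative is needed.

Let $\gamma$ be $\alpha$-H\"older, let $\sigma$ and $F$ be $\beta$-H\"older with
$\beta\le\alpha<1$, and let the noise be nondegenerate. Theorem~\ref{thm:main} says that if
\begin{equation}\label{eq:kappa}
\kappa:=\alpha+\beta-1>0,
\end{equation}
then equation \eqref{eq:limit}, in which $S$ is now a distribution, has a solution which is
unique in law, and $x^m$ converges to it in law. The Wasserstein distance between the laws
at time $t\le T$ is $O(m^{\kappa/2})$. If pathwise uniqueness holds for \eqref{eq:limit}, as
is assumed in \cite{HMVW}, the convergence is in every $L^p$, uniformly on $[0,T]$. In
particular, when $\sigma$ and $F$ are as regular as $\gamma$, any exponent $\alpha>1/2$
suffices. Theorem~\ref{thm:div} shows that $\alpha=1/2$ does not, even with constant
$\sigma$, and more generally that \eqref{eq:kappa} cannot be relaxed when $d\ge2$.
Theorem~\ref{thm:rate} shows that the exponent $\kappa/2$ is optimal.

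The limit goes back to Smoluchowski and Kramers; see \cite{Nelson,Freidlin} for constant
friction and \cite{HMVW} for the history. The confinement hypothesis of \cite{HMVW} was
removed in \cite{HHV}, for $\gamma\in C^2$. Strong rates for smoother coefficients were
obtained in \cite{BW}, and irregular coefficients were studied by Poisson equation methods
in \cite{XY}. The closest recent result is that of Xie and Zhang \cite{XZ}. For friction and
noise of class $C^{1+\beta}$ in the position, they obtain the weak rate $m^{\beta/2}$,
uniformly in time under ergodicity assumptions. A central limit theorem for the error is
proved in \cite{LXYZ} for $\gamma,\sigma\in C^{2+\beta}$, and smooth equilibrium systems are
treated by hypocoercivity in \cite{Blassel}. In one dimension, Freidlin and Hu \cite{FH}
described the limit as a generalized diffusion, which remains meaningful for discontinuous
friction. To our knowledge, all earlier results for general matrix friction in $d\ge2$
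require at least one derivative of $\gamma$, and no regularity threshold was known.

The usual proofs average over the velocity while holding the position fixed. This fails for
H\"older friction. In one relaxation time the particle travels a distance of order
$\sqrt m$. After smoothing on that scale, the terms to be averaged have size
$m^{(\alpha-1)/2}$ and still vary on that scale. We therefore freeze only the values of the
coefficients, and solve a Poisson equation in position and velocity together
(Lemma~\ref{lem:corr}). This is the main new step. The other tools are known. Perturbed test
functions come from \cite{PSV}, and mollification of the slow variable in a corrector is
used in \cite{RX}. Distributional drifts are handled by Zvonkin's transformation
\cite{Zvonkin}, as in \cite{BC,FIR,ZZ,LZ}. The counterexamples use the lacunary series which
classically show that Young's integral \cite{Young} fails at $\alpha+\beta=1$.

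Section~\ref{sec:main} contains Theorem~\ref{thm:main} and its proof. In
Section~\ref{sec:local} we prove a local version, Theorem~\ref{thm:local}, which includes
the main theorems of \cite{HMVW} and \cite{HHV}. Section~\ref{sec:1D} explains why one
dimension is special. Section~\ref{sec:ex} presents the examples which prove sharpness, and
an application to friction with a cusp. In Section~\ref{sec:ito} we write the limiting
equation in It\^o form.

\section{Smoluchowski-Kramers approximation}\label{sec:main}

We write $\cC^s$ for the Besov space $B^s_{\infty,\infty}(\R^d)$ and $\|\cdot\|_s$ for its
norm. For non-integer $s>0$ this is the usual space of bounded H\"older functions.
Differentiation maps $\cC^s$ to $\cC^{s-1}$. Multiplication of smooth functions extends
continuously to distributions, with
\begin{equation}\label{eq:prod}
\|fg\|_{-s}\le C\|f\|_r\|g\|_{-s}\qquad(0<s<r);
\end{equation}
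see \cite[Chapter 2]{BCD}. We set $\jb{y}=1+|y|$ and $M:N=M_{ij}N_{ij}$. Throughout, $T$ is
fixed and $0<m\le1$. Constants $C,c>0$ may change from line to line and never depend on $m$.

\begin{assumption}\label{as:pos}
The coefficients are defined and bounded on $\R^d$, and for all $x,z\in\R^d$,
\[
z\cdot\gamma(x)z\ge c|z|^2,\qquad |\sigma^*(x)z|^2\ge c|z|^2 .
\]
\end{assumption}

\begin{assumption}\label{as:reg}
For some $0<\beta\le\alpha<1$ we have $\gamma\in\cC^\alpha$ and $F,\sigma\in\cC^\beta$.
\end{assumption}

The coefficients of \eqref{eq:SDE} are then continuous and of linear growth, so a global
weak solution exists. We let $(x^m,v^m)$ be any such solution. Put
\[
G=\gamma^{-1},\qquad a=\sigma\sigma^*,\qquad \Sigma=G\sigma,\qquad A=\Sigma\Sigma^*,
\qquad b=GF+S .
\]
Since $J=\int_0^\infty e^{-r\gamma}ae^{-r\gamma^*}dr$ is a smooth function of $(\gamma,a)$,
we have $G\in\cC^\alpha$ and $J,\Sigma,A\in\cC^\beta$. If $\kappa>0$, then \eqref{eq:prod}
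defines $S$ and $b$ as elements of $\cC^{\alpha-1}$. For $u\in C^1$ with
$\nabla u\in\cC^\alpha$, set
\begin{equation}\label{eq:L}
w=G^*\nabla u,\qquad
Lu=\tfrac12A:\nabla^2u+b\cdot\nabla u=J_{jl}\,\partial_lw_j+F\cdot w .
\end{equation}
For smooth data the last equality follows from the Leibniz rule and $GJ+JG^*=A$. It extends
to our setting by mollification and \eqref{eq:prod}. Let $\cD$ be the set of those $u$ for
which the distribution $Lu$ belongs to $\cC^\beta$.

\begin{definition}\label{def:sol}
A solution of \eqref{eq:limit} is a continuous process $x_t$ starting at $x_0$, adapted to a
filtration for which $W$ is a Wiener process, such that for every $u\in\cD$,
\begin{equation}\label{eq:sol}
u(x_t)=u(x_0)+\int_0^tLu(x_s)\,ds+\int_0^t\nabla u(x_s)\cdot\Sigma(x_s)\,dW_s .
\end{equation}
\end{definition}

Section~\ref{sec:ito} shows that such a process satisfies \eqref{eq:limit} with the drift
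integral defined by mollification, and in the ordinary sense if $\gamma$ is $C^1$.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{as:pos} and \ref{as:reg} hold and that
$\kappa=\alpha+\beta-1>0$.
\begin{enumerate}
\item[(a)] Equation \eqref{eq:limit} has a solution $x$, unique in law, and $x^m\to x$ in
law in $C([0,T];\R^d)$ as $m\to0$.
\item[(b)] There is a constant $C$, independent of $x_0$, such that for every $1$-Lipschitz
function $\phi$,
\[
\sup_{t\le T}\big|E\phi(x^m_t)-E\phi(x_t)\big|\le C\,m^{\kappa/2}.
\]
\item[(c)] Suppose that pathwise uniqueness holds for \eqref{eq:limit}, and that all the
$x^m$ are defined on one filtered space with the same $W$. Then \eqref{eq:limit} has a
solution on that space, and for every $p\ge1$,
\[
\lim_{m\to0}E\Big[\sup_{t\le T}|x^m_t-x_t|^p\Big]=0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
If $\sigma$ and $F$ are smoother than $\gamma$, one takes $\beta=\alpha$. The condition then
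reads $\alpha>1/2$ and the rate is $m^{\alpha-1/2}$. Sufficient conditions for the pathwise
uniqueness in (c) are given in Sections~\ref{sec:1D} and \ref{sec:ito}.
\end{remark}

We first construct a change of variables which removes the distribution $b$. We then show
that $x^m$ satisfies \eqref{eq:sol} up to a small error.

\subsection{Removal of the distributional drift}

The next lemma is a Schauder estimate of the kind used in \cite{ZZ,LZ}. We include a proof.

\begin{lemma}\label{lem:schauder}
Let $\kappa>0$ and $1-\beta<s\le\alpha$. For all large $\lambda$, the operator
$\lambda-\frac12A:\nabla^2-b\cdot\nabla$ is an isomorphism from $\cC^{1+s}$ onto
$\cC^{s-1}$. The norm of its inverse, as a map from $\cC^{s-1}$ to $C^1_b$, tends to zero as
$\lambda\to\infty$.
\end{lemma}

\begin{proof}
For $\lambda\ge1$ put $N(u)=\|u\|_{1+s}+\lambda^{(1+s)/2}\|u\|_\infty$. Fix $z\in\R^d$. The
inverse of the constant coefficient operator $\lambda-\frac12A(z):\nabla^2$ has $L^\infty$
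operator norm at most $C(\lambda+4^j)^{-1}$ on the $j$th Littlewood-Paley block. Summing
over blocks shows that this operator is an isomorphism and that, uniformly in $z$ and
$\lambda$,
\begin{equation}\label{eq:const}
N(u)\le C\big\|\big(\lambda-\tfrac12A(z):\nabla^2\big)u\big\|_{s-1}.
\end{equation}

Let $u\in\cC^{1+s}$ and $f=\lambda u-\frac12A:\nabla^2u-b\cdot\nabla u$. Choose exponents
$1-\alpha<r<s$ and $1-s<\beta'<\beta$. Let $\zeta$ be a smooth cutoff equal to $1$ on the
unit ball and supported in the ball of radius $2$. For $0<\eta\le1$ set
$\zeta_z=\zeta((\cdot-z)/\eta)$ and $u_z=\zeta_zu$. Then
\[
\big(\lambda-\tfrac12A(z):\nabla^2\big)u_z=\tfrac12(A-A(z)):\nabla^2u_z
+\zeta_z(f+b\cdot\nabla u)-\nabla\zeta_z\cdot A\nabla u-\tfrac12u\,A:\nabla^2\zeta_z .
\]
In the first term we may multiply $A-A(z)$ by $\zeta((\cdot-z)/3\eta)$. The product has
$\cC^{\beta'}$ norm at most $C\eta^{\beta-\beta'}$. By \eqref{eq:prod} and \eqref{eq:const},
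\[
N(u_z)\le C\eta^{\beta-\beta'}N(u_z)+C_\eta\big(\|f\|_{s-1}+\|u\|_{1+r}\big).
\]
Fix $\eta$ so small that the first term is absorbed. The supremum over $z$ then gives
$N(u)\le C(\|f\|_{s-1}+\|u\|_{1+r})$. By interpolation,
$\|u\|_{1+r}\le C\lambda^{-(s-r)/2}N(u)$. Hence, for large $\lambda$,
\[
N(u)\le C\|f\|_{s-1},\qquad \|u\|_{1+r}\le C\lambda^{-(s-r)/2}\|f\|_{s-1}.
\]
These bounds hold uniformly along the segment joining $(A,b)$ to $(I,0)$, so the method of
continuity gives surjectivity.
\end{proof}

Apply the lemma with $s=\alpha$ to each component of $b$. For large $\lambda$ we obtain
$\psi\in\cC^{1+\alpha}$ with $\lambda\psi-L\psi=b$ and $\|D\psi\|_\infty\le1/2$. The map
\[
\Phi(x)=x+\psi(x)
\]
is a $C^1$ diffeomorphism of $\R^d$, and both $\Phi$ and $\Phi^{-1}$ are Lipschitz. Since
$L\Phi=b+L\psi=\lambda\psi$, the components of $\Phi$ lie in $\cD$. Thus, if $x$ solves
\eqref{eq:limit}, then $Z=\Phi(x)$ solves
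\begin{equation}\label{eq:Z}
dZ_t=\tilde b(Z_t)\,dt+\tilde\Sigma(Z_t)\,dW_t,\qquad
\tilde b=\lambda\psi\circ\Phi^{-1},\quad \tilde\Sigma=(D\Phi\,\Sigma)\circ\Phi^{-1}.
\end{equation}
These coefficients lie in $\cC^\beta$, and $\tilde\Sigma\tilde\Sigma^*$ is uniformly
positive. Equation \eqref{eq:Z} therefore has a weak solution which is unique in law
\cite[Theorem 7.2.1]{SV}. This proves uniqueness in law for \eqref{eq:limit}. Moreover, by
the classical estimates for fundamental solutions \cite[Section IV.13]{LSU}, the transition
density of $Z$ solves the backward equation and satisfies
\begin{equation}\label{eq:heat}
|\nabla_z^n p_t(z,z')|\le Ct^{-(d+n)/2}e^{-c|z-z'|^2/t},\qquad n=0,1,2,\quad 0<t\le T .
\end{equation}

\subsection{Bounds on the velocity}

Let $\ep=\sqrt m$ and $y_t=\ep v^m_t$. The generator of $(x^m_t,y_t)$ is
\[
\cA_\ep=\ep^{-1}\big(y\cdot\nabla_x+F\cdot\nabla_y\big)
+\ep^{-2}\big(-\gamma y\cdot\nabla_y+\tfrac12a:\nabla_y^2\big).
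\]

\begin{lemma}\label{lem:mom}
For every $p\ge1$ we have $\sup_{t\le T}E|y_t|^p\le C$, and
$E\sup_{t\le T}(\ep\jb{y_t}^3)^p\to0$ as $m\to0$.
\end{lemma}

\begin{proof}
For each integer $n\ge1$, Assumption~\ref{as:pos} gives
$\cA_\ep|y|^{2n}\le\ep^{-2}(C-c|y|^{2n})$. Apply It\^o's formula to
$e^{ct/\ep^2}|y_t|^{2n}$, localize, and use Fatou's lemma. This proves the first bound.
It\^o's formula for $|y_t|^{2n}$ and the Burkholder-Davis-Gundy inequality now give
$E\sup_{t\le T}|y_t|^{2n}\le C\ep^{-2}$. For $2n\ge3p$, Jensen's inequality yields
$E\sup_{t\le T}(\ep\jb{y_t}^3)^p\le C\ep^{p-3p/n}$. This tends to zero if $n>3$.
\end{proof}

\subsection{A corrector in position and velocity}

Fix a smooth, even probability density $\rho$ supported in the unit ball. Let $\Theta$ be
the set of pairs of constant matrices $\theta=(\gamma_0,a_0)$, with $a_0$ symmetric, which
satisfy the upper and lower bounds that Assumption~\ref{as:pos} imposes on $(\gamma,a)$. It
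is compact and convex. Let $J(\theta)$ solve $\gamma_0J+J\gamma_0^*=a_0$, and put
\[
\cL_\theta=Y\cdot\nabla_X-\gamma_0Y\cdot\nabla_Y+\tfrac12a_0:\nabla_Y^2 .
\]

\begin{lemma}\label{lem:corr}
Let $1/3<\alpha<1$ and let $V\in\cC^\alpha(\R^d;\R^d)$ have H\"older seminorm $[V]_\alpha$.
Define $h=V-\rho*V$, $g_{jl}=\partial_l(\rho*V_j)$ and
\[
H_\theta(X,Y)=h(X)\cdot\gamma_0Y+g_{jl}(X)\big(Y_jY_l-J_{jl}(\theta)\big).
\]
There is a function $\chi(\theta,X,Y)$, of class $C^1$ in $(\theta,X)$ and $C^2$ in $Y$,
such that $\cL_\theta\chi=-H_\theta$ and
\[
|\chi|+|\nabla_Y\chi|+|\nabla_Y^2\chi|+|\partial_\theta\chi|\le C[V]_\alpha\jb{Y}^3 .
\]
The constant depends only on $\Theta$, $\alpha$ and $\rho$.
\end{lemma}

\begin{proof}
We may assume that $[V]_\alpha=1$, so that $\|h\|_\alpha+\|g\|_\alpha\le C$. All the
estimates below hold on a neighborhood of $\Theta$. Let $P_r$ be the semigroup generated by
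$\cL_\theta$. We will show that $\chi=\int_0^\infty P_rH_\theta\,dr$ has the stated
properties.

\emph{Step 1: a formula for $P_rH_\theta$.} Put $K_r=\gamma_0^{-1}(I-e^{-r\gamma_0})$. The
process with generator $\cL_\theta$, started at $(X,Y)$, is Gaussian with mean
$(X+K_rY,\,e^{-r\gamma_0}Y)$ at time $r$. Its position covariance, velocity-position
covariance and velocity covariance are
\[
\Gamma_r=\int_0^rK_sa_0K_s^*\,ds,\qquad
B_r=\int_0^re^{-s\gamma_0}a_0K_s^*\,ds,\qquad
J-e^{-r\gamma_0}Je^{-r\gamma_0^*},
\]
where $J=J(\theta)$. We have $|e^{-r\gamma_0}|\le e^{-cr}$ and
$|\partial_\theta e^{-r\gamma_0}|\le Cre^{-cr}$. In particular
$|K_s^*z|\ge c(s\wedge1)|z|$. It follows that
\begin{equation}\label{eq:cov}
\begin{gathered}
|K_r|+|\partial_\theta K_r|\le C(r\wedge1),\qquad
|B_r|+|\partial_\theta B_r|\le C(r\wedge1)^2,\\
\Gamma_r\ge c(r^3\wedge r)I,\qquad
|\Gamma_r|+|\partial_\theta\Gamma_r|\le C(r^3\wedge r).
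\end{gathered}
\end{equation}
Let $h_r$, $g_r$ and $V_r$ be the convolutions of $h$, $g$ and $V$ with the centered
Gaussian density of covariance $\Gamma_r$. Then
$\partial_\theta h_r=\frac12\partial_\theta\Gamma_r:\nabla^2h_r$, and likewise for $g_r$.
Write $D=e^{-r\gamma_0}Y+B_r\nabla$, where $\nabla$ acts on the argument of $h_r$ or $g_r$
and $Y$ is treated as a constant. Gaussian integration by parts gives
\begin{equation}\label{eq:PH}
P_rH_\theta(X,Y)=\Big[(\gamma_0D)_j(h_r)_j
+\big(D_jD_l-(e^{-r\gamma_0}Je^{-r\gamma_0^*})_{jl}\big)(g_r)_{jl}\Big](X+K_rY).
\end{equation}
Let $M_r$ be the sum of the norms of $P_rH_\theta$ and of its derivatives $\nabla_X$,
$\nabla_Y$, $\nabla^2_Y$ and $\partial_\theta$.

\emph{Step 2: $r\le1$.} The functions $h_r$ and $g_r$ are bounded, and by \eqref{eq:cov},
\[
|\nabla^nh_r|+|\nabla^ng_r|\le Cr^{3\alpha/2}\,r^{-3n/2},\qquad n\ge1 .
\]
Terms in which $h_r$ and $g_r$ are not differentiated are at most $C\jb{Y}^2$. Every other
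term contains the factor $r^{3\alpha/2}$, and each derivative falling on $h_r$ or $g_r$
costs $r^{-3/2}$. Such derivatives arise in the following ways.
\begin{itemize}
\item $B_r\nabla$ and $\partial_\theta B_r\nabla$ cost $r^{1/2}\le1$.
\item $\partial_\theta\Gamma_r:\nabla^2$ costs a constant.
\item $\partial_\theta K_rY\cdot\nabla$ costs $r^{-1/2}|Y|$.
\item Each $\nabla_Y$ acts as $K_r^*\nabla$ and costs $r^{-1/2}$.
\item $\nabla_X$ costs $r^{-3/2}$.
\end{itemize}
The worst case is $\nabla_X$. Hence $M_r\le Cr^{-3(1-\alpha)/2}\jb{Y}^3$, which is
integrable at $0$ because $\alpha>1/3$.

\emph{Step 3: $r\ge1$.} Now $|\nabla^nV_r|\le Cr^{(\alpha-n)/2}$ for $n\ge1$. Since $\rho$
is even, Taylor's formula bounds $\nabla^nh_r=\nabla^nV_r-\rho*\nabla^nV_r$ by
$C\|\nabla^{n+2}V_r\|_\infty$. Thus, for $n\ge0$,
\[
|\nabla^nh_r|\le Cr^{(\alpha-n-2)/2},\qquad |\nabla^ng_r|\le Cr^{(\alpha-n-1)/2}.
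\]
The terms of \eqref{eq:PH} which contain $e^{-r\gamma_0}$ decay exponentially, together
with their derivatives. Only two other terms remain, namely
\[
(\gamma_0B_r\nabla)\cdot h_r\qquad\text{and}\qquad (B_r\nabla)_j(B_r\nabla)_l(g_r)_{jl}.
\]
Both are $O(r^{(\alpha-3)/2})$. Differentiation in $X$ or $Y$ improves this decay.
Differentiation in $\theta$ preserves it up to a factor $\jb{Y}$, since the factor $r$ from
$\partial_\theta\Gamma_r$ comes with two more derivatives. Hence
$M_r\le Cr^{(\alpha-3)/2}\jb{Y}^3$, which is integrable at infinity because $\alpha<1$.

By dominated convergence, $\chi$ has the stated regularity and bounds. Finally,
$\cL_\theta\chi=\int_0^\infty\partial_rP_rH_\theta\,dr=-H_\theta$.
\end{proof}

\subsection{Perturbed test functions}

For a function or distribution $f$, write $f^\ep$ for its convolution with
$\ep^{-d}\rho(\cdot/\ep)$. For $\nabla u\in\cC^\alpha$ and $w=G^*\nabla u$, define the
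bounded function
\[
L_\ep u=J_{jl}\,\partial_lw^\ep_j+F\cdot w^\ep .
\]
The next lemma does not require $\kappa>0$. We will also use it with $\kappa=0$.

\begin{lemma}\label{lem:test}
Suppose that Assumptions~\ref{as:pos} and \ref{as:reg} hold with $\alpha>1/3$, and let
$\nabla u\in\cC^\alpha$. There are functions $U^\ep(x,y)$, of class $C^1$ in $x$ and $C^2$
in $y$, such that
\[
|U^\ep-u|\le C\ep\jb{y}^3,\qquad
|\ep^{-1}\nabla_yU^\ep-w|\le C\ep^\alpha\jb{y}^3,\qquad
|\cA_\ep U^\ep-L_\ep u|\le C\ep^\kappa\jb{y}^4 .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be given by Lemma~\ref{lem:corr} for $V(X)=\ep^{-\alpha}w(\ep X)$. The seminorm
$[V]_\alpha=[w]_\alpha$ does not depend on $\ep$. Let $\theta(x)=(\gamma(x),a(x))$. By
convexity $\theta^\ep(x)\in\Theta$, and
\begin{equation}\label{eq:theta}
|\theta^\ep-\theta|+\ep|\nabla\theta^\ep|\le C\ep^\beta .
\end{equation}
Define
\begin{equation}\label{eq:U}
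U^\ep(x,y)=u(x)+\ep\,w^\ep(x)\cdot y+\ep^{1+\alpha}\chi\big(\theta^\ep(x),x/\ep,y\big).
\end{equation}
The first two estimates follow from Lemma~\ref{lem:corr} and $|w^\ep-w|\le C\ep^\alpha$.
Since $\nabla u=\gamma^*w$,
\begin{align*}
\cA_\ep(u+\ep w^\ep\cdot y)
&=\ep^{-1}(w-w^\ep)\cdot\gamma y+\partial_lw_j^\ep\,y_jy_l+F\cdot w^\ep\\
&=L_\ep u+\ep^{\alpha-1}H_{\theta(x)}(x/\ep,y).
\end{align*}
Applied to the last term of \eqref{eq:U}, the operator $\cA_\ep$ gives
\[
\ep^{\alpha-1}\Big[\cL_{\theta^\ep}\chi-(\gamma-\gamma^\ep)y\cdot\nabla_Y\chi
+\tfrac12(a-a^\ep):\nabla_Y^2\chi+\ep(y\cdot\nabla\theta^\ep)\cdot\partial_\theta\chi
+\ep F\cdot\nabla_Y\chi\Big].
\]
By \eqref{eq:theta} and Lemma~\ref{lem:corr}, the bracket equals
$-H_{\theta^\ep(x)}(x/\ep,y)+O(\ep^\beta\jb{y}^4)$. Also
$|H_{\theta(x)}-H_{\theta^\ep(x)}|\le C\ep^\beta\jb{y}$. Adding the two contributions leaves
an error $O(\ep^{\alpha-1+\beta}\jb{y}^4)$.
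\end{proof}

The paths of $x^m$ are continuously differentiable, so It\^o's formula applies to $U^\ep$.
It gives
\begin{equation}\label{eq:ito}
U^\ep(x^m_t,y_t)=U^\ep(x_0,y_0)+\int_0^t\big[L_\ep u(x^m_s)+e_s\big]ds
+\int_0^t\big[\Sigma^*\nabla u(x^m_s)+e'_s\big]\cdot dW_s,
\end{equation}
where $|e_s|\le C\ep^\kappa\jb{y_s}^4$ and $|e'_s|\le C\ep^\alpha\jb{y_s}^3$.

It remains to compare $L_\ep u$ with $Lu$. We use the standard local estimate for the
product \eqref{eq:prod}; compare \cite{Hairer}.

\begin{lemma}\label{lem:comm}
If $\kappa>0$ and $u\in\cD$, then $\|L_\ep u-Lu\|_\infty\le C\ep^\kappa$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be smooth, fix $x$, and let $\zeta$ be the cutoff from the proof of
Lemma~\ref{lem:schauder}. The functions
\[
\tilde f(X)=\ep^{-\beta}\zeta(X)\big(f(x+\ep X)-f(x)\big),\qquad
\tilde g(X)=\ep^{-\alpha}\zeta(X)\big(g(x+\ep X)-g(x)\big)
\]
satisfy $\|\tilde f\|_\beta\le C\|f\|_\beta$ and $\|\tilde g\|_\alpha\le C\|g\|_\alpha$. By a
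change of variables and \eqref{eq:prod},
\[
\big|(f\partial_lg)^\ep(x)-f(x)\partial_lg^\ep(x)\big|
=\ep^\kappa\Big|\int\rho\,\tilde f\,\partial_l\tilde g\Big|
\le C\ep^\kappa\|f\|_\beta\|g\|_\alpha .
\]
This extends to all $f\in\cC^\beta$ and $g\in\cC^\alpha$, since their mollifications are
bounded in these spaces and converge in those with slightly smaller exponents. Take
$f=J_{jl}$ and $g=w_j$. As $J_{jl}\partial_lw_j=Lu-F\cdot w$ belongs to $\cC^\beta$,
\[
J_{jl}\partial_lw^\ep_j=(Lu-F\cdot w)^\ep+O(\ep^\kappa)=Lu-F\cdot w+O(\ep^\kappa).
\]
Since $|F\cdot(w^\ep-w)|\le C\ep^\alpha$, the lemma follows.
\end{proof}

\subsection{Passage to the limit}\label{sec:pass}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis $\kappa>0$ implies $\alpha>1/2$, so all the lemmas apply. Let
$\hat Z_t=U^\ep(x^m_t,y_t)$, where $U^\ep$ is built from the components of $\Phi$. Then
\begin{equation}\label{eq:close}
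|\hat Z_t-\Phi(x^m_t)|\le C\ep\jb{y_t}^3 .
\end{equation}
The coefficients of \eqref{eq:Z} are $\beta$-H\"older and $\kappa<\beta\le\alpha$. Hence
\eqref{eq:ito}, \eqref{eq:close} and Lemma~\ref{lem:comm} give
\begin{equation}\label{eq:Zhat}
d\hat Z_t=\big[\tilde b(\hat Z_t)+R_t\big]dt+\big[\tilde\Sigma(\hat Z_t)+R'_t\big]dW_t,
\qquad |R_t|+|R'_t|\le C\ep^\kappa\jb{y_t}^4 .
\end{equation}

(a) By Lemma~\ref{lem:mom}, the drift and diffusion coefficients in \eqref{eq:Zhat} are
bounded in every $L^p$, uniformly in $t$ and $m$. So
$E|\hat Z_t-\hat Z_s|^4\le C|t-s|^2$, and $\sup_{t\le T}|\hat Z_t|$ is bounded in every
$L^p$. By \eqref{eq:close} and Lemma~\ref{lem:mom}, the processes $x^m$ are tight as
$m\to0$, and $\sup_{t\le T}|x^m_t|$ is bounded in every $L^p$. For $u\in\cD$, formula
\eqref{eq:ito} and Lemmas~\ref{lem:mom}, \ref{lem:test} and \ref{lem:comm} show that
\begin{equation}\label{eq:resid}
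\sup_{t\le T}\Big|u(x^m_t)-u(x_0)-\int_0^tLu(x^m_s)\,ds
-\int_0^t\nabla u(x^m_s)\cdot\Sigma(x^m_s)\,dW_s\Big|\longrightarrow0
\end{equation}
in probability. Let $(x,W)$ be a limit in law of $(x^m,W)$ along a sequence $m\to0$. The
independence of the increments of $W$ from the past survives in the limit, so $W$ is a
Wiener process for the filtration generated by $(x,W)$. By the theorem of Kurtz and Protter
\cite[Theorem 2.2]{KP}, integrals against $W$ of continuous functions of $x^m$ converge in
law jointly with $(x^m,W)$. Thus \eqref{eq:resid} yields \eqref{eq:sol}. Every limit point
is therefore a solution. Uniqueness in law was proved after \eqref{eq:Z}, and (a) follows.

(b) Let $f(t,z)=\int p_t(z,z')\phi(\Phi^{-1}(z'))\,dz'$, with $f(0,\cdot)=\phi\circ\Phi^{-1}$.
The function $\phi\circ\Phi^{-1}$ is $2$-Lipschitz, and $\int\nabla^n_zp_t(z,z')\,dz'=0$ for
$n=1,2$. Hence \eqref{eq:heat} gives $|\nabla f|\le C$ and $|\nabla^2f|\le Ct^{-1/2}$. Apply
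It\^o's formula to $s\mapsto f(t-s,\hat Z_s)$. The backward equation cancels all the drift
terms which do not contain $R$ or $R'$, so
\[
\big|Ef(0,\hat Z_t)-f(t,\hat Z_0)\big|
\le C\ep^\kappa\int_0^t\big(1+(t-s)^{-1/2}\big)E\jb{y_s}^8\,ds\le C\ep^\kappa .
\]
By \eqref{eq:close}, $Ef(0,\hat Z_t)=E\phi(x^m_t)+O(\ep)$ and
$f(t,\hat Z_0)=E\phi(x_t)+O(\ep)$. None of the constants depends on $x_0$.

(c) Take two sequences $m_n,m_n'\to0$. As in (a), a subsequence of $(x^{m_n},x^{m'_n},W)$
converges in law to a triple $(x,x',W)$, in which $x$ and $x'$ solve \eqref{eq:limit} with
the same filtration and the same Wiener process. Pathwise uniqueness gives $x=x'$. Thus
$x^m$ is Cauchy in probability in $C([0,T];\R^d)$; this is the argument of Gy\"ongy and
Krylov \cite{GK}. The limit is a solution by \eqref{eq:resid}. The moment bounds in (a) turn
convergence in probability into convergence in $L^p$.
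\end{proof}

\section{Open domains and degenerate noise}\label{sec:local}

Nondegeneracy of the noise is needed only where the friction fails to be $C^1$, and global
bounds can be replaced by non-explosion of the limit, as in \cite{HHV}.

\begin{assumption}\label{as:loc}
The coefficients are continuous on $\cU=\cU_1\cup\cU_2$, where $\cU_1,\cU_2\subset\R^d$ are
open and either may be empty. The matrix $\gamma+\gamma^*$ is positive definite on $\cU$. On
$\cU_1$, the friction $\gamma$ is $C^1$. On $\cU_2$, the matrix $\sigma\sigma^*$ is
invertible and Assumption~\ref{as:reg} holds locally, with $\kappa>0$.
\end{assumption}

Let $\cD_{\rm loc}$ consist of the functions in $C^2_c(\cU_1)$, together with the functions
$u$ of compact support in $\cU_2$ such that $\nabla u\in\cC^\alpha$ and $Lu\in\cC^\beta$. In
this section, solutions are defined by \eqref{eq:sol} with $u\in\cD_{\rm loc}$. If
$\cU_2=\emptyset$, they are exactly the It\^o solutions of \eqref{eq:limit}. Let $O\ni x_0$
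be an open set with compact closure in $\cU$. A \emph{solution in $O$} is a process stopped
at its first exit from $O$ which satisfies \eqref{eq:sol} up to that time. The process $x^m$
is defined until it has left every compact subset of $\cU$.

\begin{theorem}\label{thm:local}
Suppose that Assumption~\ref{as:loc} holds and that \eqref{eq:limit} has a $\cU$-valued
solution $x$ on $[0,T]$. If solutions in every $O$ are unique in law, then $x^m$ stays in
$\cU$ on $[0,T]$ with probability tending to one, and $x^m\to x$ in law. If solutions in
every $O$ are pathwise unique, and $x^m$ and $x$ are defined on one filtered space with the
same $W$, then $\sup_{t\le T}|x^m_t-x_t|\to0$ in probability.
\end{theorem}

\begin{proof}
\emph{Step 1: test functions.} We claim that for every $u\in\cD_{\rm loc}$ and small $\ep$
there is a function $U^\ep$ with
\begin{equation}\label{eq:loctest}
|U^\ep-u|\le C\ep\jb{y}^3,\qquad
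|\ep^{-1}\nabla_yU^\ep-w|+|\cA_\ep U^\ep-Lu|\le o(1)\jb{y}^4 .
\end{equation}
Suppose first that $u$ is of the second kind. Choose
$\zeta_1,\zeta_2\in C_c^\infty(\cU_2;[0,1])$ with $\zeta_1=1$ near the support of $u$ and
$\zeta_2=1$ near the support of $\zeta_1$. The coefficients
\begin{equation}\label{eq:ext}
\zeta_2F,\qquad \zeta_2\gamma+(1-\zeta_2)I,\qquad \big(\zeta_2a+(1-\zeta_2)I\big)^{1/2}
\end{equation}
satisfy Assumptions~\ref{as:pos} and \ref{as:reg}, and give the same operators $\cA_\ep$ and
$L$ near the support of $\zeta_1$. Take the function \eqref{eq:U} for these coefficients and
multiply it by $\zeta_1$. On the support of $\nabla\zeta_1$ only the last term of
\eqref{eq:U} is nonzero. The cutoff therefore adds only $O(\ep^\alpha\jb{y}^4)$ to
$\cA_\ep U^\ep$, and Lemmas~\ref{lem:test} and \ref{lem:comm} give \eqref{eq:loctest}.

If $u\in C^2_c(\cU_1)$, we use a Lyapunov equation as in \cite{HMVW}. Now $w\in C_c^1$ and
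$\cA_\ep(u+\ep w\cdot y)=Lu+Dw:(yy^*-J)$. Let $Q$ be the continuous, compactly supported,
symmetric solution of $\gamma^*Q+Q\gamma=\frac12(Dw+Dw^*)$. Its mollification $Q^\eta$
satisfies
\[
\cA_\ep(\ep^2\,y\cdot Q^\eta y)
=-(\gamma^*Q^\eta+Q^\eta\gamma):(yy^*-J)+O(\ep\eta^{-1}\jb{y}^3).
\]
So $U^\ep=u+\ep w\cdot y+\ep^2y\cdot Q^\eta y$, with $\eta=\sqrt\ep$, satisfies
\eqref{eq:loctest}.

\emph{Step 2: tightness.} Fix $O$. Let $\tau^m$ be the minimum of $T$ and the exit time of
$x^m$ from $O$, and let $\bar x^m_t=x^m_{t\wedge\tau^m}$. The proof of Lemma~\ref{lem:mom}
bounds $E[|y_t|^p;\,t\le\tau^m]$ and the supremum over $t\le\tau^m$ in the same way as
before. As in Section~\ref{sec:pass}, it follows from \eqref{eq:loctest} that $u(\bar x^m)$
is tight for each $u\in\cD_{\rm loc}$, and that \eqref{eq:resid} holds with the supremum
restricted to $t\le\tau^m$.

Finitely many elements of $\cD_{\rm loc}$ separate the points of $\bar O$. Near a point of
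$\cU_1$, use a bump function $\zeta$ and the products $\zeta x_i$. Near a point of $\cU_2$,
use $\zeta(\Phi)$ and $\zeta(\Phi)\Phi_i$, where $\Phi$ is built from the coefficients
\eqref{eq:ext} and $\zeta(\Phi)$ is supported inside the interior of $\{\zeta_2=1\}$. These
functions lie in $\cD_{\rm loc}$ because, for $\phi\in C_c^\infty$,
\[
L(\phi\circ\Phi)=\big(\tilde b\cdot\nabla\phi
+\tfrac12\tilde\Sigma\tilde\Sigma^*:\nabla^2\phi\big)\circ\Phi .
\]
This chain rule follows by mollifying $\Phi$ and using \eqref{eq:prod}. Finitely many of the
sets on which the bump functions are positive cover $\bar O$. The corresponding functions
define a homeomorphism of $\bar O$ onto its image, so $\bar x^m$ is tight.

\emph{Step 3: identification.} Let $(\bar x,\tau,W)$ be a limit point of
$(\bar x^m,\tau^m,W)$. As in Section~\ref{sec:pass}, $\bar x$ satisfies \eqref{eq:sol} for
$t\le\tau$. Moreover, either $\tau=T$ or $\bar x_\tau\in\partial O$. Hence $\bar x$, stopped
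at its first exit from $O$, is a solution in $O$. Let $\eta_O$ be the probability that $x$
reaches $\partial O$ by time $T$. By uniqueness in law, $\bar x$ reaches $\partial O$ with
the same probability, and the laws of $\bar x$ and $x$ agree on paths which do not reach it.
The paths which reach $\partial O$ form a closed set, so
$\limsup_{m\to0}P(\tau^m<T)\le\eta_O$. Thus, for bounded continuous $\Psi$,
\[
\limsup_{m\to0}|E\Psi(x^m)-E\Psi(x)|\le4\|\Psi\|_\infty\,\eta_O ,
\]
however $x^m$ is extended after it leaves $\cU$. Since $\eta_O\to0$ as $O\uparrow\cU$, the
first assertion follows. For the second, include $x$ as a further component when passing to
the limit. Pathwise uniqueness gives $\bar x=x$ outside an event of probability $\eta_O$.
Hence $\limsup_{m\to0}P(\sup_{t\le T}|x^m_t-x_t|>\delta)\le2\eta_O$ for every $\delta>0$.
\end{proof}

\begin{remark}
Take $\cU_2=\emptyset$. If $\gamma\in C^2$ and $F,\sigma\in C^1$, the limiting coefficients
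are locally Lipschitz and we recover the theorem of \cite{HHV}. In \cite{HMVW}, all the
$x^m$ stay in one compact set. If $O$ contains that set, then $\tau^m=T$, so Step 3 uses
only uniqueness of global solutions. Boundedness then gives the $L^2$ convergence of
\cite[Theorem 1]{HMVW}.
\end{remark}

\section{One dimension}\label{sec:1D}

Let $d=k=1$ and $\Psi(x)=\int_0^x\gamma$. For $u=\Psi$ we have $w=1$ and $L\Psi=F$, and no
corrector is needed. Indeed, \eqref{eq:SDE} integrates exactly to
\[
\Psi(x^m_t)+mv^m_t=\Psi(x_0)+mv_0+\int_0^tF(x^m_s)\,ds+\int_0^t\sigma(x^m_s)\,dW_s .
\]
No derivative of $\gamma$ occurs, which explains why rough friction is harmless in one
dimension; compare \cite{FH}. In higher dimensions the same argument would require the rows
of $\gamma$ to be gradients.

In the setting of Theorem~\ref{thm:main}, the drift of \eqref{eq:Z} is Lipschitz. If
$d=k=1$ and $\beta\ge1/2$, its diffusion coefficient is $1/2$-H\"older. The Yamada-Watanabe
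theorem \cite{YW} then gives pathwise uniqueness, so part (c) applies.

\section{Examples and applications}\label{sec:ex}

In the first two examples $F=0$ and $v_0=0$, and the coefficients depend only on the first
coordinate. They are built from the Weierstrass functions
\[
f(\xi)=\delta\sum_{n\ge1}2^{-n\beta}\cos(2^n\xi)\in\cC^\beta,\qquad
g(\xi)=\delta\sum_{n\ge1}2^{-n\alpha}\sin(2^n\xi)\in\cC^\alpha .
\]
The constant $\delta>0$ is chosen small enough for Assumption~\ref{as:pos} to hold. The
first coordinate $\xi_t=(x^m_t)_1$ will have friction $1$ and noise $\sqrt2\,dW^1$, so that
\begin{equation}\label{eq:xi}
\xi_t=\xi_0+\sqrt2\int_0^t\big(1-e^{-(t-s)/m}\big)\,dW^1_s .
\end{equation}
For $s<t$, the increment $\xi_t-\xi_s$ is a centered Gaussian variable. Its variance
$\nu(s,t)$ satisfies
\begin{equation}\label{eq:var}
m\Lambda\Big(\frac{t-s}{m}\Big)\le\nu(s,t)\le2(t-s),\qquad
\Lambda(r)=2\int_0^r(1-e^{-r'})^2\,dr' .
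\end{equation}
The lower bound is the contribution of the noise on $[s,t]$. The upper bound holds because
the kernel of $(\xi_t-\xi_s)/\sqrt2$ takes values in $[0,1]$ and has integral at most $t-s$.

\subsection{Divergence at the threshold}

\begin{theorem}\label{thm:div}
Let $d=k=2$, $1/2\le\alpha<1$ and $\beta=1-\alpha$. There are coefficients satisfying
Assumptions~\ref{as:pos} and \ref{as:reg}, with $F=0$, and a constant $c_0>0$ such that for
$v_0=0$ and every $x_0$,
\[
\sup_{0<m\le1}\ \sup_{t\le T}\ E\big|(x^m_t)_2-c_0\,t\log(1/m)\big|^2<\infty .
\]
In particular $(x^m_t)_2\to+\infty$ in probability for every $t>0$. The friction can be
taken diagonal. For $\alpha=1/2$ one can instead take $\sigma$ constant.
\end{theorem}

\begin{proof}
Let $\mu=1/(1+g)$. The two examples, of which the second is used for $\alpha=\beta=1/2$, are
\[
\gamma=\begin{pmatrix}1&0\\0&\mu\end{pmatrix},\quad
\sigma=\sqrt2\begin{pmatrix}1&0\\ \frac12(1+\mu)f&1\end{pmatrix}
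\qquad\text{and}\qquad
\gamma=\begin{pmatrix}1&0\\-(1+\mu)f&\mu\end{pmatrix},\quad \sigma=\sqrt2\,I .
\]
In both cases the Lyapunov equation gives $J_{11}=1$ and $J_{21}=f$. Also $G_{11}=1$,
$G_{12}=0$ and $G_{22}=1+g$. Take $u(x)=x_2-\int_0^{x_1}G_{21}$. Then
$\nabla u\in\cC^\alpha$, $w=(0,1+g)$ and $L_\ep u=f\,(g^\ep)'$.

Apply \eqref{eq:ito} with $\kappa=0$. By Lemmas~\ref{lem:mom} and \ref{lem:test}, the error
terms and the stochastic integral are bounded in $L^2$. So is $u(x^m_t)-(x^m_t)_2$, by
\eqref{eq:xi}. Therefore
\begin{equation}\label{eq:x2}
(x^m_t)_2=\int_0^tf(\xi_s)\,(g^\ep)'(\xi_s)\,ds+O_{L^2}(1).
\end{equation}
Let $\hat\rho(r)=\int\rho(X)\cos(rX_1)\,dX$, a Schwartz function with $\hat\rho(0)=1$. Then
\[
f(\xi)(g^\ep)'(\xi)=\frac{\delta^2}{2}\sum_{n,n'\ge1}2^{-n\beta}2^{n'(1-\alpha)}
\hat\rho(2^{n'}\ep)\Big[\cos\big((2^{n'}-2^n)\xi\big)+\cos\big((2^{n'}+2^n)\xi\big)\Big].
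\]
Since $\alpha+\beta=1$, the terms of frequency zero add up to
\[
\frac{\delta^2}{2}\sum_{n\ge1}\hat\rho(2^n\ep)=\frac{\delta^2}{4}\log_2(1/m)+O(1).
\]
Every other term has a frequency $j$ with $|j|\ge2^{n'-1}$. By \eqref{eq:var}, and because
$\Lambda(r)\ge cr$ for $r\ge1$,
\[
E\Big|\int_0^te^{ij\xi_s}ds\Big|^2\le2T\int_0^\infty e^{-j^2m\Lambda(s/m)/2}\,ds
\le C(\ep^2+j^{-2}).
\]
The contribution of these terms to \eqref{eq:x2} therefore has $L^2$ norm at most
\[
C\sum_{n,n'\ge1}2^{-n\beta}2^{-n'\alpha}(1+2^{n'}\ep)\,|\hat\rho(2^{n'}\ep)|\le C .
\]
This proves the theorem with $c_0=\delta^2/(4\log2)$.
\end{proof}

Adding independent coordinates extends the example to every $d\ge2$. Since H\"older spaces
are nested, the theorem gives a counterexample for every pair $0<\beta\le\alpha<1$ with
$\alpha+\beta\le1$. Thus \eqref{eq:kappa} is necessary and sufficient for convergence to
hold throughout the class defined by Assumptions~\ref{as:pos} and \ref{as:reg}.

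\subsection{Optimality of the rate}

\begin{theorem}\label{thm:rate}
Let $d=k=3$, $0<\beta\le\alpha<1$ and $\kappa>0$. There are coefficients satisfying
Assumptions~\ref{as:pos} and \ref{as:reg} such that for $v_0=0$ and all $m\le1$,
\[
\sup_{x_0}\big|E(x^m_T)_3-E(x_T)_3\big|\ge c\,m^{\kappa/2}.
\]
\end{theorem}

\begin{proof}
Take $x_0=(z,0,0)$, $F=0$ and
\[
\gamma=\begin{pmatrix}1&0&0\\0&1&0\\0&-g&1\end{pmatrix},\qquad
\sigma=\sqrt2\begin{pmatrix}1&0&0\\f&1&0\\0&0&1\end{pmatrix}.
\]
Given $\xi$, the remaining equations are linear, and
\begin{align*}
(v^m_t)_2&=\frac{\sqrt2}{m}\int_0^te^{-(t-s)/m}\big(f(\xi_s)\,dW^1_s+dW^2_s\big),\\
E(x^m_T)_3&=\int_0^T\big(1-e^{-(T-t)/m}\big)E\big[g(\xi_t)(v^m_t)_2\big]\,dt .
\end{align*}
For smooth $\phi$, formula \eqref{eq:xi} and integration by parts on Wiener space
\cite[Section 1.3]{Nualart} give
\[
E\big[\phi(\xi_t)(v^m_t)_2\big]
=2\int_0^{t/m}e^{-r}(1-e^{-r})\,E\big[\phi'(\xi_t)f(\xi_{t-mr})\big]\,dr .
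\]
Apply this to each term of the series for $g$, and average over $z\in[0,2\pi]$. Only equal
frequencies of $f$ and $g$ survive. The average of $E(x^m_T)_3$ is therefore
\[
M(m)=\delta^2\sum_{n\ge1}2^{-n\kappa}\int_0^T\big(1-e^{-(T-t)/m}\big)
\int_0^{t/m}e^{-r}(1-e^{-r})\,e^{-4^n\nu(t-mr,t)/2}\,dr\,dt .
\]
By \eqref{eq:var} and dominated convergence,
$M(m)\to M_0=\frac12\delta^2T\sum_{n\ge1}2^{-n\kappa}$ as $m\to0$. By
Theorem~\ref{thm:main}(b), $M_0$ is the average of $E(x_T)_3$. Each term of the series for
$M(m)$ is at most its limit. Keeping one term and using the lower bound in \eqref{eq:var},
we get for every $n\ge1$
\[
M_0-M(m)\ge\delta^2T\,2^{-n\kappa}\int_0^\infty e^{-r}(1-e^{-r})
\big(1-e^{-4^nm\Lambda(r)/2}\big)\,dr .
\]
Choose $n$ with $1\le4^nm\le4$. The right-hand side is then at least $c\,m^{\kappa/2}$.
\end{proof}

\subsection{Brownian particle near a cusp of the friction}

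Let $k=d$ and $1/2<\alpha<1$. Take $F\in\cC^\alpha$ and
\[
\gamma(x)=\big(1+(|x|\wedge1)^\alpha\big)I,\qquad \sigma=(2\gamma)^{1/2},
\]
so that the fluctuation-dissipation relation holds at unit temperature. Then $J=I$, and the
noise-induced drift is unbounded, of order $|x|^{\alpha-1}$ near the origin. Both $\gamma$
and $\sigma$ belong to $W^{1,q}_{\rm loc}$ for all $q<d/(1-\alpha)$, and $d/(1-\alpha)>2d$.
By Proposition~\ref{prop:ito} below, pathwise uniqueness holds. Theorem~\ref{thm:main}(c)
thus gives uniform convergence in every $L^p$ to the It\^o solution of \eqref{eq:limit},
even if the particle starts at the cusp.

\section{It\^o form of the limiting equation}\label{sec:ito}

\begin{proposition}\label{prop:ito}
Under the hypotheses of Theorem~\ref{thm:main}, every solution of \eqref{eq:limit} satisfies
\begin{equation}\label{eq:moll}
x_t=x_0+\lim_{\eta\to0}\int_0^tb^\eta(x_s)\,ds+\int_0^t\Sigma(x_s)\,dW_s ,
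\end{equation}
where $b^\eta$ is the mollification of $b$ and the limit is in $L^2$, uniformly on $[0,T]$.
If $\gamma\in W^{1,q}_{\rm loc}$ for some $q>\max(d,2)$, then $x$ solves \eqref{eq:limit} in
the ordinary It\^o sense. If moreover $k=d$ and $\sigma\in W^{1,q}_{\rm loc}$, then pathwise
uniqueness holds.
\end{proposition}

\begin{proof}
Fix $s\in(1-\beta,\alpha)$, and take $\lambda$ so large that Lemma~\ref{lem:schauder} holds
for both $s$ and $\alpha$. Let $\psi_\eta\in\cC^{1+\alpha}$ solve
$\lambda\psi_\eta-L\psi_\eta=b^\eta$. Its components lie in $\cD$. Since $b^\eta\to b$ in
$\cC^{s-1}$, we have $\psi_\eta\to\psi$ in $C^1_b$. By \eqref{eq:sol},
\[
\int_0^tb^\eta(x_r)\,dr=\psi_\eta(x_0)-\psi_\eta(x_t)+\lambda\int_0^t\psi_\eta(x_r)\,dr
+\int_0^t(D\psi_\eta\,\Sigma)(x_r)\,dW_r .
\]
The right-hand side converges to the same expression with $\psi$ in place of $\psi_\eta$. By
\eqref{eq:sol} for $\Phi$, that expression equals $x_t-x_0-\int_0^t\Sigma(x_r)\,dW_r$. This
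proves \eqref{eq:moll}.

If $\gamma\in W^{1,q}_{\rm loc}$, then $S$ is the pointwise product in \eqref{eq:S}, and
$b^\eta\to b$ in $L^q_{\rm loc}$. By \eqref{eq:heat} and H\"older's inequality,
$E\int_0^T|\phi(x_r)|\,dr\le C\|\phi\|_{L^q}$. Apply this to $b^\eta-b$ restricted to large
balls. It follows that the limit in \eqref{eq:moll} is $\int_0^tb(x_r)\,dr$.

The last assertion follows from a theorem of Zhang \cite[Theorem 1.3]{Zhang}. It gives
pathwise uniqueness for $dx=b\,dt+\Sigma\,dW$ when $\Sigma$ is a continuous invertible
square matrix and $b,\nabla\Sigma\in L^q_{\rm loc}$ with $q>\max(d,2)$.
\end{proof}

\section{Conclusion}

With nondegenerate noise, the Smoluchowski-Kramers approximation does not need a derivative
of the friction. In dimension two or more, it holds for all $\alpha$-H\"older friction and
$\beta$-H\"older noise, $\beta\le\alpha$, exactly when $\alpha+\beta>1$. The rate
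$m^{(\alpha+\beta-1)/2}$ is optimal. At the threshold, each dyadic scale between $\sqrt m$
and $1$ can contribute the same amount to the noise-induced drift, and the position then
diverges logarithmically. Our estimates concern bounded time intervals, and convergence on a
fixed probability space uses pathwise uniqueness, as it does in \cite{HMVW}. The
counterexamples do not obey the fluctuation-dissipation relation, and we have not determined
the threshold for systems which do.

\end{document}
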